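\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Fh}{\mathcal{F}_h}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\Est}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\title[Explicit p-robust estimates in negative Sobolev norms]{Explicit p-robust a posteriori error estimates in negative Sobolev norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive explicit a posteriori error estimates that are polynomial-degree-robust (p-robust) for residuals in $H^{-s}$, for every real $s>0$ and on shape-regular simplicial meshes in every dimension $d$. The estimator tests the residual with dilated bubble functions centered on the faces of the mesh. No local or global problem is solved, and no Galerkin orthogonality is required. For piecewise polynomial residuals the resulting moments are polynomials, and the estimator is evaluated in $O(p^d\log^2p)$ operations per element. The same formula characterizes negative Besov norms based on $L^q$. Combined with auxiliary space decompositions, it gives p-robust estimators of nearly linear cost for problems of any order, including natural norm estimators for the elasticity and divdiv complexes in three dimensions.
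\end{abstract}

\maketitle

\section{Introduction}
The error of a finite element approximation to a well-posed problem is equivalent to a dual norm of its residual, so a posteriori error estimation comes down to evaluating this norm up to constants. High order and $hp$-adaptive methods make two demands on the evaluation. The constants should not depend on the polynomial degree $p$, which is called $p$-\emph{robustness}. The work per element should be close to $p^d$, the number of local unknowns in dimension $d$.

The classical estimators each meet one of these demands. Explicit residual estimators \cite{Verfurth} are weighted $L^2$ norms of element residuals and jumps. They are cheap, but their upper and lower bounds differ by a power of $p$, see \cite{MW} and, for fourth order problems, \cite{DEW}. Equilibrated estimators are $p$-robust \cite{BPS,EV,CFV}, but they solve a discrete problem on every vertex patch. In three dimensions a dense solve takes $O(p^9)$ operations, and the recent solvers of \cite{BFKP} take $O(p^6)$. One may also expand the residual in a multilevel system \cite{Oswald,BPV}. Since polynomials vary on the scale $h/p^2$, this takes about $p^{2d}$ terms per element.

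The range of accessible norms is a second limitation. Li \cite{Li} used regular decompositions to reduce $H({\rm curl})$ and $H({\rm div})$ problems to $H^{-1}$ residuals, which can then be equilibrated. He pointed out that the elasticity and divdiv complexes lead to $H^{-2}$ residuals, for which no $p$-robust estimate was available. Ding and Li \cite{DingLi} have since equilibrated $H^{-2}$ residuals $p$-robustly in two dimensions. These two papers are the closest to ours. We know of no published $p$-robust local estimator for $H^{-2}$ residuals in three dimensions, nor for general orders.

In this paper one explicit formula is shown to meet both demands, for every order and dimension. For the Galerkin solution $u_h$ of Poisson's equation, with residual $R$, it reads
\begin{equation}\label{eq:intro}
\|\nabla(u-u_h)\|^2\eqsim\sum_{c=0}^2\ \sum_{{\rm codim}f=c}\ \sum_{r\in2^{\mathbb Z}}r^{2+c-2d}\int_{f_r}\Big\langle R,b\Big(\frac{\cdot-x}{r}\Big)\Big\rangle^2dx .
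\end{equation}
Here $b$ is a fixed polynomial bubble on a cube aligned with the face $f$, and $f_r$ is a shrunken copy of $f$ on which the dilated bubble stays in the patch of $f$. For an $H^{-s}$ residual one uses the faces of codimension $c\le2s$, and multiplies $b$ by the normal monomials of degree at most $s-c/2$. Theorem \ref{thm:main} proves the equivalence with the dual norm for \emph{all} residuals, so the degree cannot enter the constants. Theorem \ref{thm:cost} shows that for piecewise polynomial residuals the tested quantities are polynomials in $(x,r)$ up to a power of $r$, and that the estimator costs $O(p^d\log^2p)$ operations per element. Without Galerkin orthogonality, an explicit coarse sum with $O(1)$ terms per element is added. The result therefore applies to any piecewise polynomial approximation, however it was computed, and it needs no discrete complex or commuting projection.

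Several ingredients come from elsewhere. Testing with bubbles goes back to Verf\"urth \cite{Verfurth}, and characterizing function spaces by local means is classical \cite{Triebel,Rychkov}. That a dilation about a point of a face preserves piecewise polynomials underlies the bubble transform of Falk and Winther \cite{FW} and, on one element, the Poincar\'e operators of Costabel and McIntosh \cite{CM}. The new point is that local means centered on the faces, with finitely many fixed kernels, already determine the norm. We prove this by induction over the skeleta of the mesh, using a compactness argument for one flat face.

Section \ref{sect:prelim} fixes the norms and recalls their multilevel characterization. Section \ref{sect:main} defines the estimator and proves the two-sided bound, and Section \ref{sect:cost} treats its evaluation. Section \ref{sect:appl} derives a posteriori error estimates for conforming, mixed and nonconforming methods. Section \ref{sect:conclusion} lists what remains open.

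\section{Preliminaries}\label{sect:prelim}
Let $\Omega\subset\R^d$, $d\ge2$, be a Lipschitz polyhedron, scaled to diameter one. Let $\Th$ be a conforming simplicial mesh of $\Omega$, and $\Gamma_D$ a possibly empty union of closed boundary facets. A \emph{face} is a closed subsimplex of any dimension, so that elements are the faces of codimension zero. By $\Fh$ we denote the set of faces not contained in $\Gamma_D$. We write $h_T=\diam T$, and $h_f$ is the largest $h_T$ with $T\supset f$.

Throughout, we fix $s>0$, an exponent $1<q\le\infty$ with conjugate $q'$, and an integer $M>s$. We also fix $\sigma\in(s,M)$ so close to $s$ that
\begin{equation}\label{eq:sigma}
n+c/q'\notin(s,\sigma]\quad\text{for all integers }n\ge0,\ 0\le c\le d.
\end{equation}
The constants hidden in $\lesssim$ and $\eqsim$ depend only on these numbers, on $\Omega$, and on the shape regularity of $\Th$.

Let $\phi_a$ be the hat function of a vertex $a$. A Lipschitz domain is quasiconvex, so the Lipschitz constant $L_a$ of $\phi_a$ on $\overline\Omega$ satisfies $L_a\eqsim h_a^{-1}$. The \emph{patch} of a face $f$ is
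\[
\omega_f=\{x\in\overline\Omega:\ \phi_a(x)>0\text{ for every vertex $a$ of }f\}.
\]
It meets only those faces that contain $f$. In particular it misses $\Gamma_D$ if $f\in\Fh$. The function $h(x)=\min_T(h_T+\dist(x,T))$ is $1$-Lipschitz on $\R^d$, and $h\eqsim h_T$ on $T$. Indeed, the elements touching $T$ have size $\eqsim h_T$. The others are at distance $\gtrsim h_T$, because the sum of the hat functions of $T$ equals one on $T$ and vanishes on them.

\subsection{Negative Norms}
Let $\Delta_y^M$ be the $M$-th difference with step $y$, and $\|\cdot\|_{q'}$ the norm of $L^{q'}(\R^d)$. For $0<t<M$ we use the Besov seminorm
\[
|v|_t=\Big(\int_{\R^d}\|\Delta_y^Mv\|_{q'}^{q'}\,|y|^{-d-tq'}dy\Big)^{1/q'}.
\]
For $q=2$ it is a multiple of the $H^t(\R^d)$ seminorm. For noninteger $t$ it defines the Sobolev--Slobodeckij space $W^{t,q'}$. Compactly supported functions satisfy the standard inequalities (cf.~\cite{DP,Triebel})
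\begin{equation}\label{eq:besov}
\begin{gathered}
\|\Delta_y^Mv\|_{q'}\lesssim|y|^t|v|_t,\qquad\|v\|_{q'}\lesssim(\diam\supp v)^t|v|_t,\\
|v|_t\lesssim\|v\|_{q'}^{1-t/M}\|\nabla^Mv\|_{q'}^{t/M}.
\end{gathered}
\end{equation}

Put $U=\R^d\setminus\Gamma_D$, $\delta_\Omega=\min\{1,\dist(\cdot,\Gamma_D)\}$ and $\delta_h=\min\{h,\delta_\Omega\}$. For $\delta\in\{\delta_\Omega,\delta_h\}$ and $v\in C_c^\infty(U)$ let
\[
\|v\|_\delta=|v|_s+\|\delta^{-s}v\|_{L^{q'}(\Omega)}.
\]
The test space $X$ is the completion of $C_c^\infty(U)|_\Omega$ in the quotient norm induced by $\|\cdot\|_{\delta_\Omega}$. By H\"older's, Hardy's and the extension theorems it is the usual space with essential conditions on $\Gamma_D$. For $q=2$ it is $H^s(\Omega)$ if $\Gamma_D=\emptyset$. If $\Gamma_D=\partial\Omega$, it is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^d)$, that is, $H_0^m(\Omega)$ for an integer $s=m$.

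A \emph{residual} is an element $R$ of $X^*$, regarded as a distribution on $U$ supported in $\overline\Omega$. Its dual norm with respect to $\|\cdot\|_\delta$ is denoted by $\|R\|_{*,\delta}$. We abbreviate
\[
\|R\|_{-s}=\|R\|_{*,\delta_\Omega}=\|R\|_{X^*},\qquad\|R\|_{-s,h}=\|R\|_{*,\delta_h}\le\|R\|_{-s}.
\]
For an open set $\omega\subset U$ we also need the local quantity
\[
|R|_{-t,\omega}=\sup\{\langle R,v\rangle:\ v\in C_c^\infty(\omega),\ |v|_t\le1\}.
\]
An \emph{$\ell$-atom} is a compactly supported $\psi\in W^{M,\infty}(\R^d)$ with $\|\nabla^M\psi\|_\infty\le\ell^{-M}$. By \eqref{eq:besov} and mollification, $R$ acts on atoms supported in $U$. If $\supp\psi\subset\omega$ and $\diam\omega\lesssim\ell$, then
\begin{equation}\label{eq:atom}
|\langle R,\psi\rangle|\lesssim\ell^{d/q'-\sigma}|R|_{-\sigma,\omega}.
\end{equation}

\subsection{Multilevel Characterization}
The next two lemmas are variants of well-known results \cite{DP,Oswald}. We prove them because of the weight $\delta$.

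\begin{lemma}[Summation of local norms]\label{lem:sum}
Let $\omega_i\subset U$ be open sets and $\ell_i\in2^{\mathbb Z}$, with $\diam\omega_i\lesssim\ell_i$. Assume that the sets with a common value of $\ell_i$ have bounded overlap. Then
\[
\big\|\big(\ell_i^{s-\sigma}|R|_{-\sigma,\omega_i}\big)_i\big\|_{\ell^q}\lesssim|R|_{-s,\bigcup_i\omega_i}.
\]
If $\ell_i\lesssim\delta$ on $\omega_i\cap\Omega$ for every $i$, the left side is also $\lesssim\|R\|_{*,\delta}$.
\end{lemma}
\begin{proof}
Take finitely many $v_i\in C_c^\infty(\omega_i)$. Let $w_j$ be the sum of those with $\ell_i=2^{-j}$, and $\alpha_j$ the $\ell^{q'}$ norm of the corresponding numbers $\ell_i^{\sigma-s}|v_i|_\sigma$. By \eqref{eq:besov} and the bounded overlap,
\[
\|w_j\|_{q'}\lesssim2^{-js}\alpha_j,\qquad\|\Delta_y^Mw_j\|_{q'}\lesssim2^{-js}\min\{1,(2^j|y|)^\sigma\}\,\alpha_j.
\]
Let $v=\sum_jw_j$. For $|y|\eqsim2^{-n}$ we get
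\[
|y|^{-s}\|\Delta_y^Mv\|_{q'}\lesssim\sum_j2^{-|j-n|\min\{s,\sigma-s\}}\alpha_j,
\]
so $|v|_s\lesssim\|\alpha\|_{\ell^{q'}}$ by Young's inequality. Under the last assumption, only levels with $2^{-j}\lesssim\delta(x)$ contribute at a point $x\in\Omega$. Hence $\delta^{-s}|v|\lesssim\|(2^{js}w_j)_j\|_{\ell^{q'}}$ pointwise, and $\|v\|_\delta\lesssim\|\alpha\|_{\ell^{q'}}$. Both claims follow by duality.
\end{proof}

The cubes of \emph{level} $j$ are $Q=2^{-j}(\nu+[0,M+1]^d)$, $\nu\in\mathbb Z^d$, and we put $\ell_Q=2^{-j}$. Let $\theta_Q$ be the tensor product B-spline of degree $M$ with support $Q$. The B-splines of one level sum to one, and $\theta_Q$ is a fixed linear combination of the $\theta_P$ of the next level with $P\subset Q$. They have dual functionals with $|\gamma_Q(v)|\lesssim\ell_Q^{-d/q'}\|v\|_{L^{q'}(Q)}$. For $Q\subset U$ define
\begin{align*}
a_Q&=\ell_Q^{s-d/q'}|\langle R,\theta_Q\rangle|,\\
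A_Q&=\ell_Q^{s-d/q'}\sup\{\langle R,\psi\rangle:\ \psi\text{ is an $\ell_Q$-atom supported in }Q\}.
\end{align*}
Given a function $\delta$, call $Q$ \emph{active} if $\ell_Q\le\delta$ on $Q$. Let $\Qs(\delta)$ be the set of active cubes that meet $\overline\Omega$.

\begin{lemma}[Multilevel norms]\label{lem:multi}
For $\delta\in\{\delta_\Omega,\delta_h\}$ and every residual $R$,
\[
\|R\|_{*,\delta}\eqsim\|(a_Q)_{Q\in\Qs(\delta)}\|_{\ell^q}\eqsim\|(A_Q)_{Q\in\Qs(\delta)}\|_{\ell^q}.
\]
\end{lemma}
\begin{proof}
Clearly $a_Q\lesssim A_Q$. Applying \eqref{eq:atom} and Lemma \ref{lem:sum} to the $\ell_Q/2$-neighborhoods of the cubes gives $\|(A_Q)\|_{\ell^q}\lesssim\|R\|_{*,\delta}$. It remains to bound $\|R\|_{*,\delta}$ by $\|(a_Q)\|_{\ell^q}$.

Let $v\in C_c^\infty(U)$. Put $I_jv=\sum_Q\gamma_Q(v)\theta_Q$, summed over level $j$, and let $v_j$ be the part of this sum over the active cubes. Then $v_{-1}=0$. For large $j$ we have $v_j=I_jv$, which is bounded in $W^{M,\infty}$ and tends to $v$ uniformly. Hence $\|v-v_j\|_\delta\to0$ by \eqref{eq:besov}. Subcubes of active cubes are active, so $v_j-v_{j-1}=\sum_Qz_Q\theta_Q$ over the active cubes of level $j$, with $z_Q=\gamma_Q(v-v_{j-1})$. Therefore
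\begin{equation}\label{eq:expansion}
\langle R,v\rangle=\sum_{j\ge0}\ \sum_{Q\in\Qs(\delta),\ \ell_Q=2^{-j}}z_Q\langle R,\theta_Q\rangle .
\end{equation}

Fix $Q\in\Qs(\delta)$ of level $j$, and write $\ell=\ell_Q$. Let $Q^*$ be a fixed dilate of $Q$ that contains all cubes of level $j-1$ meeting $Q$. Let $\osc_Q$ be the distance in $L^{q'}(Q^*)$ from $v$ to the polynomials of degree less than $M$. If all these cubes of level $j-1$ are active, then $z_Q=\gamma_Q(v-I_{j-1}v)$. Since $I_{j-1}$ reproduces polynomials, $\ell^{d/q'}|z_Q|\lesssim\osc_Q$.

Otherwise $\delta\lesssim\ell$ on $Q^*$. Choose $x\in Q\cap\overline\Omega$ and put $E_Q=\Omega\cap B(x,\ell/2)$. Then $|E_Q|\gtrsim\ell^d$, and $\delta\eqsim\ell$ on $E_Q$. The $L^{q'}$ norms on $Q^*$ and on $E_Q$ are uniformly equivalent for polynomials of degree less than $M$. Thus
\[
\ell^{d/q'}|z_Q|\lesssim\|v\|_{L^{q'}(Q^*)}\lesssim\osc_Q+\ell^s\|\delta^{-s}v\|_{L^{q'}(E_Q)}.
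\]
The sets $E_Q$ of all levels together have bounded overlap, because $\delta\eqsim\ell_Q$ on $E_Q$. Whitney's inequality \cite{DP} states that
\[
\osc_Q^{q'}\lesssim\ell^{-d}\int_{|y|\lesssim\ell}\int_{Q^*}|\Delta_y^Mv|^{q'}dx\,dy,
\]
and summing it gives $\|(\ell_Q^{-s}\osc_Q)\|_{\ell^{q'}}\lesssim|v|_s$. Hence $\|(\ell_Q^{d/q'-s}z_Q)\|_{\ell^{q'}}\lesssim\|v\|_\delta$. H\"older's inequality in \eqref{eq:expansion} finishes the proof.
\end{proof}

\section{Explicit Estimates of Negative Norms}\label{sect:main}

\subsection{The Estimator}
Let $f\in\Fh$ have dimension $k$ and codimension $c=d-k$. Fix an orthogonal matrix $O_f$ whose first $k$ columns are tangent to $f$, and write $y=(y',y'')\in\R^k\times\R^c$. The kernels are
\[
b(y)=\prod_{i=1}^d(1-y_i^2)_+^M,\qquad b_\beta(y)=(y'')^\beta b(y),\qquad\beta\in\mathbb N_0^c.
\]
For an element, the only multi-index is the empty one. Let $\varrho_f$ be the minimum of $(3\sqrt d\,L_a)^{-1}$ over the vertices $a$ of $f$, or any smaller number $\eqsim h_f$. For $r>0$ define the shrunken face
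\[
f_r=\{x\in f:\ \phi_a(x)\ge r/\varrho_f\text{ for every vertex $a$ of }f\},
\]
which is empty for $r>\varrho_f/(k+1)$. By the choice of $\varrho_f$,
\begin{equation}\label{eq:ball}
B(x,3\sqrt d\,r)\cap\overline\Omega\subset\omega_f\qquad\text{for }x\in f_r.
\end{equation}
The \emph{moments} of a residual $R$ at $f$ are the continuous functions
\[
m_{f,\beta}(x,r)=r^{-d}\big\langle R,\,b_\beta\big(O_f^\top(\cdot-x)/r\big)\big\rangle,\qquad x\in f_r .
\]
We define the local indicator and the estimator by
\begin{equation}\label{eq:eta}
\eta_f^q=\sum_{|\beta|\le s-c/q'}\ \sum_{r\in2^{\mathbb Z}}r^{sq+c}\int_{f_r}|m_{f,\beta}(x,r)|^qdx,\qquad\eta^q=\sum_{f\in\Fh}\eta_f^q.
\end{equation}
At a vertex the integral is a point value, and faces with $c>sq'$ contribute nothing. For $q=\infty$ one takes the supremum of $r^s|m_{f,\beta}(x,r)|$. The scales coarser than the mesh are collected in the finite sum
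\[
\eta_0=\|(a_Q)_{Q\in\Qs(\delta_\Omega)\setminus\Qs(\delta_h)}\|_{\ell^q}.
\]
Finally, let $D_f$ be the union of the balls $B(x,2\sqrt d\,r)$ with $x\in f_r$ and $r>0$. Then $D_f\cap\overline\Omega\subset\omega_f$.

\begin{theorem}\label{thm:main}
Every residual $R$ satisfies
\begin{equation}\label{eq:main}
\|R\|_{-s,h}\eqsim\eta,\qquad\|R\|_{-s}\eqsim\eta_0+\eta,\qquad\eta_f\lesssim|R|_{-s,D_f}.
\end{equation}
Suppose in addition that for every $v\in X$ there is $v_h\in X$ with
\begin{equation}\label{eq:galerkin}
\langle R,v_h\rangle=0,\qquad\|v-v_h\|_X+\|h^{-s}(v-v_h)\|_{L^{q'}(\Omega)}\le C_I\|v\|_X .
\end{equation}
Then $\eta\lesssim\|R\|_{-s}\lesssim C_I\,\eta$.
\end{theorem}

Condition \eqref{eq:galerkin} is Galerkin orthogonality together with the usual bound for a quasi-interpolant. The main task is the upper bound $\|R\|_{-s,h}\lesssim\eta$. It rests on the following model problem, which involves no mesh.

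\subsection{One Flat Face}
Let $0\le k\le d$, $c=d-k$ and $\Pi=\R^k\times\{0\}$. Put $\kappa=(M+1)\sqrt d+1$ and $B_n=B(0,n\kappa)$. For a distribution $R$ on $B_4$ with $|R|_{-\sigma,B_4}<\infty$, let
\[
m_\beta(x,r)=r^{-d}\langle R,b_\beta((\cdot-x)/r)\rangle,\qquad x\in\Pi\cap B_2,\quad r\le1.
\]
For an integer $L\ge1$ define
\[
S_L(R)=\sum_{|\beta|\le s-c/q'}\ \sum_{j=0}^L\|m_\beta(\cdot,2^{-j})\|_{L^q(\Pi\cap B_2)}+\sup_\chi\langle R,\chi\rangle ,
\]
where $\chi$ runs over the $1$-atoms supported in $\overline{B_2}\cap\{|y''|\ge2^{-L}\}$. The last term is zero if $c=0$.

\begin{lemma}[Flat face]\label{lem:flat}
For every $\varepsilon>0$ there is $L$ such that all such $R$ and all $1$-atoms $\psi$ supported in $\overline{B_1}$ satisfy
\[
|\langle R,\psi\rangle|\le L\,S_L(R)+\varepsilon|R|_{-\sigma,B_4}.
\]
\end{lemma}
\begin{proof}
Otherwise there are $R_L$ and $\psi_L$ with
\[
\langle R_L,\psi_L\rangle=1,\qquad S_L(R_L)\le1/L,\qquad|R_L|_{-\sigma,B_4}\le1/\varepsilon .
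\]
The completion of $C_c^\infty(B_4)$ in $|\cdot|_\sigma$ is separable, so a subsequence of $(R_L)$ has a weak-$*$ limit $R$. By the Arzel\`a--Ascoli theorem and \eqref{eq:besov}, we may also assume $|\psi_L-\psi|_\sigma\to0$ for some $\psi$ supported in $\overline{B_1}$. Thus $\langle R,\psi\rangle=1$. On the other hand, $R$ vanishes on $B_2\setminus\Pi$. The moments of $R_L$ converge pointwise to those of $R$, so
\begin{equation}\label{eq:zero}
m_\beta(\cdot,2^{-j})=0\quad\text{on }\Pi\cap B_2,\qquad j\ge0,\quad|\beta|\le s-c/q'.
\end{equation}
We show that $R=0$ on $B_2$, which is a contradiction.

On $B_2$, the distribution $R$ has finite order and is supported in $\Pi$. By Schwartz's structure theorem \cite[Theorem 2.3.5]{Hormander}, it is a finite sum
\[
\langle R,v\rangle=\sum_\beta\langle g_\beta,(\partial_{y''}^\beta v)|_\Pi\rangle
\]
with distributions $g_\beta$ on $\Pi\cap B_2$. If $R\ne0$ on $B_2$, choose $\beta$ of maximal length with $g_\beta\ne0$, and $\chi\in C_c^\infty(\Pi\cap B_2)$ with $\langle g_\beta,\chi\rangle\ne0$. Factor $b(y)=b'(y')b''(y'')$. For small $r=2^{-j}$ consider
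\[
v_r(y)=r^{|\beta|-k}\int_\Pi\chi(x)\,b_\beta\Big(\frac{y-x}r\Big)dx=\chi_r(y')\,(y'')^\beta\,b''\Big(\frac{y''}r\Big),
\]
where $\chi_r=\chi*(r^{-k}b'(\cdot/r))$. This function is smooth near $\Pi$. Among its normal derivatives of order at most $|\beta|$, only $\partial_{y''}^\beta v_r=\beta!\,\chi_r$ is nonzero on $\Pi$. Hence
\begin{equation}\label{eq:limit}
\langle R,v_r\rangle=\beta!\,\langle g_\beta,\chi_r\rangle\longrightarrow\beta!\,\langle g_\beta,\chi\rangle\int b'\ne0\qquad(r\to0).
\end{equation}
If $|\beta|\le s-c/q'$, then $\langle R,v_r\rangle=0$ by \eqref{eq:zero}. If not, then $|\beta|+c/q'>\sigma$ by \eqref{eq:sigma}, and \eqref{eq:besov} gives $|v_r|_\sigma\lesssim r^{|\beta|+c/q'-\sigma}\to0$. Either case contradicts \eqref{eq:limit}.
\end{proof}

\subsection{Induction over the Skeleta}
Let $\Sigma_k$ be the union of all faces of dimension at most $k$, and $\Sigma_{-1}=\emptyset$. For $0\le k\le d+1$ put
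\[
\delta_k=\min\{\delta_h,\dist(\cdot,\Sigma_{k-1})\},\qquad N_k=\|(A_Q)_{Q\in\Qs(\delta_k)}\|_{\ell^q}.
\]
Thus $N_k$ measures $R$ on the cubes that are finer than the mesh and stay away from the faces of dimension less than $k$. By Lemma \ref{lem:multi}, $N_0\eqsim\|R\|_{-s,h}<\infty$. Since $\Sigma_d=\overline\Omega$, we have $N_{d+1}=0$.

\begin{lemma}\label{lem:step}
For $0\le k\le d$ and $\varepsilon>0$ there is a constant $C_\varepsilon$, with the same dependencies as in $\lesssim$ apart from $\varepsilon$, such that
\[
N_k\le C_\varepsilon(\eta+N_{k+1})+\varepsilon N_0 .
\]
\end{lemma}
\begin{proof}
We use the following covering argument twice. Let $\psi$ be an $\ell$-atom, $\ell\in2^{\mathbb Z}$, supported in a set $E$ of diameter $\lesssim\ell$ on which $\delta_i\ge t\ell$. Given $\Lambda\ge1$, choose $n\ge0$ with $2^nt\ge\Lambda+\kappa$. Write $\psi=\sum_P\theta_P\psi$ over the cubes $P$ with $\ell_P=2^{-n}\ell$ that meet $E$. Since $\delta_i$ is $1$-Lipschitz,
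\begin{equation}\label{eq:cover}
\ell^{s-d/q'}|\langle R,\psi\rangle|\le C_n\sum_PA_P,\qquad\delta_i\ge\Lambda\ell_P\ \text{ on each }P .
\end{equation}

\emph{Step 1: reduction to cubes near one face.} Let $\Lambda$ be a large constant, independent of $\varepsilon$, to be fixed below. By \eqref{eq:cover} with $t=1$, we have $N_k\lesssim\|(A_P)\|_{\ell^q}$, where $P$ runs over the cubes with $\delta_k\ge\Lambda\ell_P$ on $P$. A cube with $\dist(P,\Sigma_k)\ge\ell_P$ either belongs to $\Qs(\delta_{k+1})$, or misses $\overline\Omega$ and has $A_P=0$. Such cubes contribute at most $N_{k+1}$.

Fix one of the remaining cubes $P$, and write $\ell=\ell_P$. There are a face $f$ of dimension $k$ and a point $x_0\in f$ with $\dist(x_0,P)<\ell$. Then $P\subset B(x_0,\kappa\ell)$ and $\delta_k(x_0)\ge(\Lambda-1)\ell$. In particular $f\in\Fh$. For every vertex $a$ of $f$ we have
\[
\phi_a(x_0)\gtrsim(\Lambda-1)\ell/h_f.
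\]
For $k\ge1$ this holds because $\phi_a(x_0)\ge\dist(x_0,\Sigma_{k-1})/h_f$, and for $k=0$ because $h(x_0)\lesssim h_f$. We fix $\Lambda\ge4\kappa+2$ so large that this forces $x_0\in f_{8\kappa\ell}$. By \eqref{eq:ball} and the definition of $f_r$, the ball $B_P=B(x_0,4\kappa\ell)$ then has three properties:
\begin{itemize}
\item[(i)] $\delta_k\ge\ell$ on $B_P$;
\item[(ii)] $f$ is the only face of dimension at most $k$ that meets $B_P$;
\item[(iii)] the affine hull of $f$ meets $B_P$ in a subset of $f_r$, for every $r\le\ell$.
\end{itemize}

\emph{Step 2: the flat face estimate.} Apply Lemma \ref{lem:flat} in the coordinates $y=O_f^\top(z-x_0)/\ell$, and multiply by $\ell^{s-d/q'}$. By (iii), the moments in $S_L$ are bounded by a constant $C(L)$ times
\[
\eta_P=\sum_{|\beta|\le s-c/q'}\ \sum_{r=2^{-j}\ell,\ 0\le j\le L}r^{s+c/q}\|m_{f,\beta}(\cdot,r)\|_{L^q(f\cap B_P)},
\]
and every term of this sum is part of $\eta_f$. By (i) and (ii), the atoms $\chi$ in $S_L$ become $\ell$-atoms supported in a fixed subset of $B_P$ on which $\delta_{k+1}\ge2^{-L}\ell$. We estimate them by \eqref{eq:cover} with $\Lambda=1$. This gives
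\[
A_P\le C(L)\Big(\eta_P+\sum_{P'}A_{P'}\Big)+\varepsilon\,\ell^{s-\sigma}|R|_{-\sigma,B_P},
\]
where the cubes $P'\in\Qs(\delta_{k+1})$ meet $B_P$, and $\ell_{P'}=2^{-n}\ell$ with $n$ depending only on $L$ and $\kappa$.

\emph{Step 3: summation.} Take the $\ell^q$ norm over $P$. Each cube $P'$, and each pair $(x,r)$ in \eqref{eq:eta}, occurs for at most $C(L)$ cubes $P$. So the first two terms sum to at most $C(L)(\eta+N_{k+1})$. The balls $B_P$ of one level have bounded overlap. By (i) and Lemma \ref{lem:sum}, the last terms sum to at most $C\varepsilon\|R\|_{-s,h}\lesssim\varepsilon N_0$, where the constants do not depend on $\varepsilon$ or $L$. Rescaling $\varepsilon$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:step} for $k=0,\dots,d$ with parameters $\varepsilon_k$, and call the resulting constants $C_k$. Since $N_{d+1}=0$,
\[
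N_0\le C\eta+\sum_{k=0}^dC_0\cdots C_{k-1}\,\varepsilon_k\,N_0 .
\]
We choose $\varepsilon_0,\varepsilon_1,\dots,\varepsilon_d$ in this order, so that each coefficient in the sum is at most $1/(2d+2)$. As $N_0$ is finite, $\|R\|_{-s,h}\lesssim N_0\lesssim\eta$.

For the converse, fix $f$, $\beta$ and $r$, and cover $f_r$ by the closed cells of a grid of width $r$ in the affine hull of $f$. In each cell pick a point $x\in f_r$ at which $|m_{f,\beta}(\cdot,r)|$ is largest. By \eqref{eq:atom},
\[
r^{s+c/q}\|m_{f,\beta}(\cdot,r)\|_{L^q(f_r\cap\,{\rm cell})}\lesssim r^{s-\sigma}|R|_{-\sigma,B(x,2\sqrt d\,r)}.
\]
For fixed $r$ these balls have bounded overlap, also when $f$ varies, because only faces with $h_f\gtrsim r$ occur. By \eqref{eq:ball}, $r\lesssim\delta_h$ on their intersection with $\Omega$. Lemma \ref{lem:sum} now gives both $\eta_f\lesssim|R|_{-s,D_f}$ and $\eta\lesssim\|R\|_{-s,h}$.

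Since $\Qs(\delta_h)\subset\Qs(\delta_\Omega)$, Lemma \ref{lem:multi} shows that $\|R\|_{-s}\eqsim\eta_0+\|R\|_{-s,h}$. This completes \eqref{eq:main}. Finally, $\delta_h^{-s}\le h^{-s}+\delta_\Omega^{-s}$, so \eqref{eq:galerkin} implies
\[
\langle R,v\rangle=\langle R,v-v_h\rangle\lesssim C_I\|R\|_{-s,h}\|v\|_X.\qedhere
\]
\end{proof}

The terms of codimension two in \eqref{eq:intro} have no counterpart in the classical residual estimator. They cannot be left out, although the residual of Poisson's equation has no mass on these faces.

\begin{proposition}\label{prop:sharp}
Let $q=2$, fix the mesh, and let $f\not\subset\partial\Omega$ be a face of codimension $c=2s$. Let $\eta'$ be $\eta_0+\eta$ with the term $\eta_f$ deleted. Then $\|R\|_{-s}/\eta'(R)$ is unbounded on the piecewise polynomial functions $R$ of all degrees.
\end{proposition}
\begin{proof}
Constants may depend on the mesh here. Use coordinates $z=(z',z'')$ adapted to $f$, and take a smooth $\chi\ge0$, $\chi\ne0$, compactly supported in the relative interior of $f$. Let $R_n=\chi(z')|z''|^{-c}$ for $2^{-n}<|z''|<t$, and $R_n=0$ elsewhere. We fix $t$ so small that all supports lie in one compact subset of $\omega_f$.

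For $r=2^{-j}$ with $j_0\le j\le n-2$, we have $m_{f,0}(\cdot,r)\gtrsim r^{-c}(n-j)$ on a fixed relatively open part of $f$. Hence $\|R_n\|_{-s}\gtrsim\eta_f\gtrsim n^{3/2}$. The sum $\eta_0$, and the indicators of the faces not containing $f$, involve only finitely many scales at which $R_n$ is seen. They are therefore $\lesssim\|R_n\|_{L^1}\lesssim n$. For a face $e\supsetneq f$, the kernels of radius $r$ stay at distance at least $r$ from $f$ by \eqref{eq:ball}. The Cauchy--Schwarz inequality gives
\[
\eta_e^2\lesssim\sum_rr^{c}\int_{|z''|\ge r}R_n^2\lesssim\int|z''|^cR_n^2\lesssim n .
\]
So the ratio is $\gtrsim n^{1/2}$. Both of its terms are continuous on $L^2(\Omega)$, where piecewise polynomials are dense.
\end{proof}

\section{Evaluation for Polynomial Residuals}\label{sect:cost}
We call a residual \emph{piecewise polynomial} if
\begin{equation}\label{eq:poly}
\langle R,v\rangle=\sum_{T\in\Th}\ \sum_{|\alpha|\le M}\int_Tg_{T,\alpha}\,\partial^\alpha v
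\end{equation}
with polynomials $g_{T,\alpha}$ of degree at most $p_T$, where $p_T\ge2$ may vary freely. This is the form in which a weak formulation delivers the residual, so no jumps have to be formed. Polynomials are stored by their monomial coefficients, and we count exact arithmetic operations.

Let $x\in f_r$. By \eqref{eq:ball}, the support of the kernel meets only elements $T\supset f$. On this support, the barycentric coordinates of $T$ that belong to the vertices of $f$ are positive. So $T$ coincides there with its tangent cone at $f$. Let $C_T$ be the intersection of this cone, with vertex at the origin, and the cube $O_f[-1,1]^d$. Then
\begin{equation}\label{eq:moment}
m_{f,\beta}(x,r)=\sum_{T\supset f}\ \sum_{|\alpha|\le M}r^{-|\alpha|}\int_{C_T}g_{T,\alpha}(x+ry)\,\pi_\alpha(y)\,dy ,
\end{equation}
where $\pi_\alpha=\partial^\alpha(b_\beta\circ O_f^\top)$ is a polynomial of fixed degree on $C_T$. The polytope $C_T$ depends neither on $x$ nor on $r$. Hence \emph{$r^Mm_{f,\beta}(x,r)$ is a polynomial in $(x,r)$}, of degree at most $M+\max_{T\supset f}p_T$.

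\begin{lemma}\label{lem:ops}
For polynomials of degree $O(p)$ in at most $d$ variables, each of the following takes $O(p^d\log p)$ operations:
\begin{itemize}
\item[(a)] multiplication, and composition with an affine map $\R^n\to\R^d$, $n\le d$;
\item[(b)] given $g$ and a convex polytope $C$ with $O(1)$ vertices $y_i$, finding polynomials $G_i$ such that
$\int_{x+rC}g=\sum_iG_i(x+ry_i)$ for all $x\in\R^d$ and $r>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Products are computed by the fast Fourier transform. An affine map factors into $O(1)$ translations along an axis, shears, scalings, permutations, and coordinate inclusions or projections. A translation or shear amounts to $O(p^{d-1})$ univariate Taylor shifts, each of cost $O(p\log p)$, see \cite[Section 2.1]{BSS}. This proves (a).

For (b), let $S$ be a face of $C$ of positive dimension and $e$ a unit vector tangent to $S$. A rotation and termwise integration give a polynomial $G$ on $\R^d$ with $e\cdot\nabla G=g$. By the divergence theorem within $S$,
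\[
\int_{x+rS}g=\sum_{S'}(e\cdot n_{S'})\int_{x+rS'}G,
\]
where $S'$ runs over the facets of $S$, with outer normals $n_{S'}$. Starting from $S=C$, we repeat this until $S$ is a vertex.
\end{proof}

Let $q=2$ from now on. On an element the moments depend on $d+1$ variables, so we treat the small radii separately. Put $R_T=\sum_\alpha(-\partial)^\alpha g_{T,\alpha}$ and $r_T=h_T/p_T^2$, and define
\[
\widetilde\eta_T^2=\sum_{r\in2^{\mathbb Z},\ r\ge r_T}r^{2s}\|m_T(\cdot,r)\|_{L^2(T_r)}^2+r_T^{2s}\|R_T\|_{L^2(T)}^2 .
\]

\begin{theorem}\label{thm:cost}
Let $q=2$ and let $R$ be piecewise polynomial. Then $\widetilde\eta_T\eqsim\eta_T$. The numbers $\widetilde\eta_T$ for all elements, $\eta_f$ for all other faces, and $\eta_0$ can be computed exactly in
\[
O\Big(\sum_{T\in\Th}p_T^d\log^2p_T\Big)
\]
operations. For $\eta_0$ we assume that the incidences between cubes and elements, which involve only the mesh, are given.
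\end{theorem}
\begin{proof}
\emph{Equivalence.} For $x\in T_r$ we have $m_T(x,r)=\int R_T(x+rO_Ty)b(y)\,dy$. Hence $\|m_T(\cdot,r)\|_{L^2(T_r)}\lesssim\|R_T\|_{L^2(T)}$, and $\eta_T\lesssim\widetilde\eta_T$. Conversely, let $r=\epsilon r_T$ be dyadic with $\epsilon\le1$. Markov's inequality $\|\nabla R_T\|_{L^2(T)}\lesssim r_T^{-1}\|R_T\|_{L^2(T)}$ gives
\[
\Big\|m_T(\cdot,r)-R_T\int b\Big\|_{L^2(T_r)}\lesssim\epsilon\|R_T\|_{L^2(T)},\qquad\|R_T\|^2_{L^2(T\setminus T_r)}\lesssim\epsilon\|R_T\|^2_{L^2(T)}.
\]
For the second bound, integrate the multiplicative trace inequality over the boundaries of the simplices $T_t$, $0<t<r$. With $\epsilon\eqsim1$ small enough, we obtain $r_T^s\|R_T\|_{L^2(T)}\lesssim r^s\|m_T(\cdot,r)\|_{L^2(T_r)}\le\eta_T$.

\emph{Faces of dimension $k<d$.} Let $p$ be the largest degree on the patch. In \eqref{eq:moment}, substitute $z=x+ry$ and expand $\pi_\alpha((z-x)/r)$ in powers of $z$. By Lemma \ref{lem:ops}(b), $m_{f,\beta}$ is then a sum of $O(1)$ terms, each a monomial of bounded degree in $x$ and $1/r$ times a polynomial evaluated at $x+ry_i$. The pair $(x,r)$ has $k+1\le d$ coordinates. So Lemma \ref{lem:ops}(a) yields the polynomial $(r^Mm_{f,\beta})^2$ in $O(p^d\log p)$ operations.

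Express it in the affine coordinates $\tau=1-(k+1)r/\varrho_f$ and $\mu_a=\phi_a(x)-r/\varrho_f$, where $a$ runs over $k$ vertices of $f$. Then $f_r=\{\mu\ge0:\sum\mu_a\le\tau\}$, and
\[
\int_{f_r}\mu^\nu dx=k!\,|f|\,\frac{\nu!}{(|\nu|+k)!}\,\tau^{|\nu|+k}.
\]
After one Taylor shift, the contribution of $\beta$ to $\eta_f^2$ takes the form
\[
\sum_ne_n\sum_{r\in2^{\mathbb Z},\ r\le\varrho_f/(k+1)}r^{2s+c-2M+n}.
\]
Since $\eta_f$ is finite, all exponents with $e_n\ne0$ are positive. The inner sums are geometric series and are known in closed form.

\emph{Elements.} For fixed $r$, the same procedure involves $d$ variables and costs $O(p_T^d\log p_T)$. There are $O(\log p_T)$ radii $r\ge r_T$ with $T_r\ne\emptyset$.

\emph{The coarse sum.} Every $Q\in\Qs(\delta_\Omega)\setminus\Qs(\delta_h)$ lies within distance $\ell_Q$ of a subset of $\Omega$ of measure $\gtrsim\ell_Q^d$ on which $h\lesssim\ell_Q$. So the number of these cubes is
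\[
\lesssim\sum_j2^{jd}\,|\{x\in\Omega:h(x)\lesssim2^{-j}\}|\lesssim\int_\Omega h^{-d}\eqsim\#\Th .
\]
We compute the numbers $\langle R,\theta_Q\rangle$ from fine to coarse by the refinement relation. The recursion stops at cubes that miss $\overline\Omega$, and at cubes $P\in\Qs(\delta_h)$ on which $h\eqsim\ell_P$. Each such $P$ meets $O(1)$ elements, and each element meets $O(1)$ such $P$. Finally, $\langle R,\theta_P\rangle$ is a sum of $O(1)$ integrals of polynomials over polytopes, to which Lemma \ref{lem:ops}(b) applies.
\end{proof}

\section{A Posteriori Error Estimates}\label{sect:appl}
In this section $q=2$. We write $\Est_s(R)=(\eta_0^2+\eta^2)^{1/2}$, with $\widetilde\eta_T$ in place of $\eta_T$, and apply it componentwise to vector- and tensor-valued residuals. Every estimator below has the cost stated in Theorem \ref{thm:cost}, and no constant depends on the mesh sizes or the degrees. The load $g$ is taken to be piecewise polynomial. A general load is replaced by a piecewise polynomial $g_h$, at the price of the oscillation $\|g-g_h\|_{-s}$.

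\subsection{Conforming Methods of Any Order}
Let $m\ge1$, and let $u\in H_0^m(\Omega)$ solve $(\nabla^mu,\nabla^mv)=(g,v)$ for all $v\in H_0^m(\Omega)$. For a piecewise polynomial $u_h\in H_0^m(\Omega)$ put
\[
\langle R,v\rangle=(g,v)-(\nabla^mu_h,\nabla^mv),\qquad\Gamma_D=\partial\Omega .
\]

\begin{corollary}\label{cor:conforming}
With $s=m$ it holds that
\[
|u-u_h|_{H^m(\Omega)}\eqsim\Est_m(R),\qquad\eta_f\lesssim|u-u_h|_{H^m(\omega_f)}.
\]
If $u_h$ is the Galerkin solution in a space that provides \eqref{eq:galerkin}, then $\eta_0$ may be omitted. For $m=1$ and $1/2<s<3/2$ we also have
\[
\|u-u_h\|_{H^{2-s}(\Omega)}\eqsim\Est_s(R).
\]
\end{corollary}
\begin{proof}
We have $\langle R,v\rangle=(\nabla^m(u-u_h),\nabla^mv)$. Hence $\|R\|_{-m}\eqsim|u-u_h|_{H^m(\Omega)}$ and $|R|_{-m,D_f}\lesssim|u-u_h|_{H^m(\omega_f)}$. On a Lipschitz domain, $-\Delta$ is an isomorphism from $H_0^{2-s}(\Omega)$ onto $H^{-s}(\Omega)$ for $1/2<s<3/2$, see \cite{JK}. Now apply Theorems \ref{thm:main} and \ref{thm:cost}.
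\end{proof}

For $m=1$, the Scott--Zhang operator \cite{SZ} provides \eqref{eq:galerkin}, and we obtain \eqref{eq:intro}. For the biharmonic equation in three dimensions, \eqref{eq:eta} uses one kernel on each element, two on each facet, three on each edge and one at each vertex. With $q\ne2$, Theorem \ref{thm:main} gives two-sided estimates in every Besov or H\"older norm for which the Dirichlet Laplacian is an isomorphism onto the corresponding $X^*$, see \cite{JK} for such ranges.

\subsection{Natural Norms by Auxiliary Spaces}
The reduction of a dual norm to Sobolev dual norms is taken from \cite{Li}. It can now be used with auxiliary spaces of any order.

\begin{corollary}\label{cor:aux}
Let $V$ be a Hilbert space. For $1\le i\le n$, let $X_i$ be a product of copies of $H^{m_i}(\Omega)$ or $H_0^{m_i}(\Omega)$, with $m_i\ge1$, and let $D_i:X_i\to V$ be bounded. Assume $V=D_1X_1+\dots+D_nX_n$. If $r\in V^*$ and all $D_i^*r$ are piecewise polynomial, then
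\[
\|r\|_{V^*}\eqsim\Est_{m_1}(D_1^*r)+\dots+\Est_{m_n}(D_n^*r),
\]
where the constants also depend on $V$ and the $D_i$.
\end{corollary}
\begin{proof}
The operator $(D_1,\dots,D_n)$ is bounded and onto, so $\|r\|_{V^*}\eqsim\sum_i\|D_i^*r\|_{X_i^*}$. Apply Theorems \ref{thm:main} and \ref{thm:cost} to each component, with $\Gamma_D=\emptyset$ or $\Gamma_D=\partial\Omega$.
\end{proof}

The regular decompositions of $H_0({\rm curl})$ and $H_0({\rm div})$ in \cite{HX} thus give solver-free estimators for the curl-curl, grad-div and Hodge--Laplace problems of \cite{Li}. For the higher order complexes, let $\Omega\subset\R^3$ be contractible, and let $\mathbb S$ and $\mathbb T$ be the symmetric and the traceless matrices. It is shown in \cite{AH,PZ} that
\begin{align*}
H({\rm div},\mathbb S)&={\rm inc}\,H^2(\Omega,\mathbb S)+H^1(\Omega,\mathbb S),\\
H({\rm divdiv},\mathbb S)&={\rm symcurl}\,H^1(\Omega,\mathbb T)+H^2(\Omega,\mathbb S).
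\end{align*}

Consider first mixed elasticity with a constant compliance tensor $\mathcal A$,
\[
(\mathcal A\boldsymbol\sigma,\boldsymbol\tau)+(u,{\rm div}\boldsymbol\tau)=0\quad\forall\boldsymbol\tau\in H({\rm div},\mathbb S),\qquad{\rm div}\boldsymbol\sigma=g.
\]
This problem is well posed in $H({\rm div},\mathbb S)\times L^2$. So every piecewise polynomial pair $(\boldsymbol\sigma_h,u_h)$ in this space satisfies, with constants depending on $\mathcal A$,
\[
\|\boldsymbol\sigma-\boldsymbol\sigma_h\|_{H({\rm div})}+\|u-u_h\|\eqsim\Est_2(R_1)+\Est_1(R_2)+\|g-{\rm div}\boldsymbol\sigma_h\|,
\]
where $\langle R_1,\varphi\rangle=(\mathcal A\boldsymbol\sigma_h,{\rm inc}\,\varphi)$ and $\langle R_2,\boldsymbol\tau\rangle=(\mathcal A\boldsymbol\sigma_h,\boldsymbol\tau)+(u_h,{\rm div}\boldsymbol\tau)$.

Next consider the clamped biharmonic problem in mixed form, with $\boldsymbol\sigma={\rm hess}\,u$. Every piecewise polynomial pair in $H({\rm divdiv},\mathbb S)\times L^2$ satisfies
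\[
\|\boldsymbol\sigma-\boldsymbol\sigma_h\|_{H({\rm divdiv})}+\|u-u_h\|\eqsim\Est_1(R_3)+\Est_2(R_4)+\|g-{\rm divdiv}\boldsymbol\sigma_h\|,
\]
where $\langle R_3,\varphi\rangle=(\boldsymbol\sigma_h,{\rm symcurl}\,\varphi)$ and $\langle R_4,\boldsymbol\tau\rangle=(\boldsymbol\sigma_h,\boldsymbol\tau)-(u_h,{\rm divdiv}\boldsymbol\tau)$. These are the two cases left open in \cite[Section 6]{Li}, here in three dimensions.

\subsection{Stress Variables and Nonconforming Methods}
Corollary \ref{cor:aux} also applies to Helmholtz decompositions. On the same domain,
\[
L^2(\Omega,\mathbb S)={\rm hess}\,H_0^2(\Omega)\oplus{\rm symcurl}\,H^1(\Omega,\mathbb T),
\]
see \cite{AH,PZ}. Take $r=({\rm hess}\,u-\boldsymbol\sigma_h,\cdot)$, where $u$ solves the clamped biharmonic problem. Then \emph{every} piecewise polynomial symmetric field $\boldsymbol\sigma_h$ satisfies
\[
\|{\rm hess}\,u-\boldsymbol\sigma_h\|\eqsim\Est_2(R_5)+\Est_1(R_3),\qquad\langle R_5,v\rangle=(g,v)-(\boldsymbol\sigma_h,{\rm hess}\,v),
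\]
where $R_5$ acts on $H_0^2(\Omega)$. This covers the moment field of the Hellan--Herrmann--Johnson method, and the broken Hessian of any interior penalty or nonconforming method. Broken gradients for Poisson's equation are treated in the same way.

\begin{remark}[Minimal residual methods]
Let $\mathcal L:Y\to(\prod_iX_i)^*$ be an isomorphism, and let $Y_h\subset Y$ be any finite element space for which $F$ and $\mathcal LY_h$ consist of piecewise polynomial residuals. The square of $\Est$ is a quadratic form. By Theorem \ref{thm:main}, the minimizer of $\sum_i\Est_{m_i}((F-\mathcal Lw)_i)^2$ over $w\in Y_h$ is a quasi-best approximation of $\mathcal L^{-1}F$, uniformly in $h$ and $p$. This is a negative norm least squares method in the spirit of \cite{BLP,MSS}, with no discrete inf-sup condition to verify.
\end{remark}

\section{Concluding remarks}\label{sect:conclusion}
Negative Sobolev norms of piecewise polynomial residuals can be evaluated, up to constants independent of the degree, from a fixed number of polynomials attached to each face of the mesh. The cost is linear in the number of unknowns up to a factor $\log^2p$. With auxiliary spaces, this yields $p$-robust estimators for any well-posed problem whose test space has a regular decomposition and whose residual is piecewise polynomial.

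Some points remain open. The reliability constant comes from Lemma \ref{lem:flat} and is not explicit, so our upper bounds are not guaranteed in the sense of equilibrated estimators. Operations are counted in exact arithmetic. The formulas of Lemma \ref{lem:ops} involve cancellation, and we have neither analyzed rounding errors nor run numerical experiments. Essential conditions are imposed either on all traces or on none, which excludes the simply supported plate. Finally, for $q\ne2$ and integer $s$, Theorem \ref{thm:main} concerns the Besov norm and not the norm of $W^{-s,q}$.

\end{document}
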